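\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\JE}{\R\mathcal J_E}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}
\title{A second invariant of real symplectic $4$-manifolds and better lower bounds along an anticanonical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
We count real rational curves through points lying on a real anticanonical curve, with a sign given by the contractible loops of their real parts. This count is an invariant, and it splits Welschinger's invariant into two summands which are separately invariant. We compute it in the projective plane in degrees up to seven when the real cubic is connected, and for quartics through points of an oval. The resulting lower bounds exceed Welschinger's, including in a case where his invariant vanishes.

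\section*{Introduction}

Fix a real rational symplectic $4$-manifold $(X,\omega,c_X)$ whose class $[\omega]$ is a positive multiple of $c_1(X)$, for instance a real del Pezzo surface. Fix $d\in H_2(X;\Z)$ with $c_1(X)d\geq 3$, and a configuration $x$ of $c_1(X)d-1$ points, consisting of $r$ real points and $s$ conjugate pairs. Take a generic tame almost complex structure $J$ which makes $c_X$ antiholomorphic. The real rational $J$-holomorphic curves of class $d$ containing $x$ form a finite set $\mathcal C(x,J)$, and each has $\delta=\frac12(d^2-c_1(X)d+2)$ nodes. The {\it mass} $m(C)$ counts the isolated real ones. Welschinger \cite{W1} proved that
$$\chi^d_r=\sum_{C\in\mathcal C(x,J)}(-1)^{m(C)}$$
does not change when $J$ and $x$ are deformed, so that $\#\mathcal C(x,J)\geq|\chi_r^d|$.

Now let $E\subset X$ be a connected embedded symplectic surface, invariant under $c_X$ and Poincar\'e dual to $c_1(X)$, such as a smooth real cubic in $\C P^2$. Choose $x$ in $E$, and choose $J$ generic in the space $\JE$ of structures as above for which $E$ is holomorphic. We write $\R C$ for the immersed real circle of a curve $C$, without the isolated points. A double point of $\R C$ cuts it into two loops. We call it a {\it curl} if one of these loops lies in $\R X\setminus\R E$ and is contractible there. With $\ell(C)$ the number of curls, set
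$$\kappa^d(x,J)=\sum_{C\in\mathcal C(x,J)}(-1)^{\ell(C)}.$$
Our main result (see Theorem \ref{main}) is that this second count is invariant as well.

\begin{theo}
The integer $\kappa^d(x,J)$ is independent of $J\in\JE$. It depends on $x\subset E$ only through the number of its points on each component of $\R E$.
\end{theo}

We denote it by $\kappa^d_r$, leaving $E$ and the distribution of the real points implicit.

\begin{cor}
For $x\subset E$ and generic $J\in\JE$, one has $\#\mathcal C(x,J)\geq\max(|\chi^d_r|,|\kappa^d_r|)$.
\end{cor}

This bound is strictly better than Welschinger's already in the plane (see Theorem \ref{plane}).

\begin{theo}
Let $E\subset\C P^2$ be a smooth real cubic.

1) If $\R E$ is connected, then $\kappa^d_r=\chi^d_r$ for $d\leq6$, and $\kappa^7_r=\chi^7_r+2^{s+1}(s+4)$.

2) If $\R E$ has two components and the real points of $x$ lie on its oval, then $\kappa^4_r=\chi^4_r+2(s+1)$ for $r\geq3$, and $\kappa^4_1=\chi^4_1+14$.
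\end{theo}

With the values of $\chi$ from \cite{ABL,W2}, this gives
$$\begin{array}{c|cccccc|cc}
(d,r)&(4,1)&(4,3)&(4,5)&(4,7)&(4,9)&(4,11)&(7,2)&(7,20)\\ \hline
\chi&0&16&40&80&144&240&11776&792731520\\
\kappa&14&26&48&86&148&242&25088&792731528
\end{array}$$
These bounds apply to algebraic curves through general points of $E$. The same study of degenerations gives an improvement in infinitely many degrees (see Theorem \ref{harnack}).

\begin{theo}
Let $E$ be a real cubic with two real components, and let $d\geq3$ be congruent to $0$ or $3$ modulo $4$. Take $3d-1$ general real points on the oval if $d$ is even, and on the pseudo-line if $d$ is odd. At least $|\chi^d_{3d-1}|+2$ real rational curves of degree $d$ pass through them.
\end{theo}

Welschinger's theorem has been strengthened by Brugall\'e \cite{Br3} and extended to other fields by Kass, Levine, Solomon and Wickelgren \cite{KLSW}, both with the original sign over $\R$. The modified signs of Itenberg, Kharlamov and Shustin \cite{IKS2} give only $\pm\chi$ in the plane. Invariants relative to $(-2)$-spheres are found in \cite{Br2}. Closest to our setting are the quantum index invariants of Mikhalkin \cite{Mi} and of Itenberg and Shustin \cite{IS}, where the anticanonical curve is a toric boundary and the enumerative problem is a different one. Here $E$ is smooth, so no rational curve degenerates into it, and the curves counted are exactly Welschinger's.

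Some hypothesis on $(x,J)$ is necessary, since the bound $|\chi^d_r|$ is attained in the plane for $r\leq1$ \cite{W2}. We do not decide whether it is attained for all $d$ and $r$ by unconstrained configurations. Nor do we prove that our bound is attained by configurations on $E$.

Section 1 proves an identity for arcs on a surface. Section 2 deduces the invariance of $\kappa$ from it. Section 3 treats the plane, mainly by means of curves of genus one.

\section{Arcs in the complement of $\R E$}

\subsection{Preliminaries}

The space $\JE$ is non-empty and connected. Indeed, it contains a compatible structure, and the Cayley transform centred there identifies it with a convex set.

\begin{lemma}\label{orient}
The surface $\R X\setminus\R E$ has an orientation which is reversed across $\R E$.
\end{lemma}

\begin{proof}
The complex line bundles $\Lambda^2_\C TX$ and $\OO(E)$ are isomorphic, and $c_X$ lifts to an antilinear involution of each. The two lifts differ by a function $f$ with $f\cdot\overline{f\circ c_X}=1$. As $X$ is simply connected, $f=e^h$. The function $h+\overline{h\circ c_X}$ is a constant in $2\pi i\Z$ equal to its own conjugate, so it vanishes. Multiplication by $e^{h/2}$ then conjugates one lift to the other. Hence $\Lambda^2_\C TX$ has an invariant section vanishing transversally along $E$. Its restriction to $\R X$ gives the orientation.
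\end{proof}

We fix such an orientation, and the words {\it left} and {\it right} always refer to it. The two sides of $\R E$ induce the same boundary orientation on $\R E$. Cutting along $\R E$ the components of $\R X$ which meet it, we obtain a compact oriented surface $Y$, each of whose components has non-empty boundary.

\subsection{The smoothing identity}

An {\it arc} of $Y$ is an immersed path whose ends are transversal to $\partial Y$. A system of arcs and closed curves is {\it generic} if its ends are distinct and its singularities are transversal double points. In a generic system of arcs, a {\it curl} is a double point of one arc which closes a contractible loop. Equivalently, it is a double point of a lift of this arc to the universal cover. Let $\ell$ be the number of curls and $e$ the number of the other double points.

\begin{lemma}\label{homot}
The parity of $e$ is invariant under homotopies fixing the ends. The parity of $\ell$ is invariant under regular homotopies.
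\end{lemma}

\begin{proof}
A generic homotopy is a sequence of three kinds of moves. The birth of a small loop adds one curl. A self-tangency adds two double points between the same two local branches, so both or neither are curls. A triple point changes neither number.
\end{proof}

Let $\gamma_1$ be a system of arcs or a closed curve, and let $\gamma_2$ be a system of arcs, with $\gamma_1\cup\gamma_2$ generic. A point $z\in\gamma_1\cap\gamma_2$ has two smoothings $R_z$ and $L_z$, both systems of arcs. In the first one, a path reaching $z$ along $\gamma_1$, from either direction, turns right. In the second one it turns left.

\begin{prop}\label{smooth}
One has $\sum_{z\in\gamma_1\cap\gamma_2}(-1)^{\ell(R_z)}=\sum_{z\in\gamma_1\cap\gamma_2}(-1)^{\ell(L_z)}$.
\end{prop}

The formal sum $\sum_z(R_z-L_z)$ is Goldman's bracket of unoriented curves \cite{Go}, and the homotopy invariance used below is his. For the role of such brackets in the degeneration of holomorphic curves with boundary, see \cite{CL}.

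\begin{proof}
All the smoothings have the same number of double points. It therefore suffices to show that
$$\Delta=\sum_z\big((-1)^{e(R_z)}-(-1)^{e(L_z)}\big)$$
vanishes. During a homotopy of $\gamma_1$ and $\gamma_2$, each term is constant by Lemma \ref{homot}. When two points $z,z'$ are born at a tangency, $R_z$ is homotopic to $L_{z'}$ and $L_z$ to $R_{z'}$, so the new terms cancel. Thus $\Delta$ is a homotopy invariant. In particular it vanishes if $\gamma_1$ is a contractible closed curve.

In the other cases, give $Y$ a metric of non-positive curvature with strictly convex boundary, and replace all curves by geodesics. We claim that every arc of every smoothing has embedded lifts. If $\gamma_1$ consists of arcs, such a lift is a geodesic with at most one corner, and the claim is clear. If $\gamma_1$ is closed, the lift of the modified arc has three pieces. It follows a geodesic $\beta$ up to a lift $\alpha$ of $\gamma_1$, then follows $\alpha$ for one period, and ends with the image of the rest of $\beta$ under a deck transformation translating $\alpha$. This transformation preserves the orientation, hence each side of $\alpha$. So the first and last pieces lie on opposite sides of $\alpha$, which proves the claim.

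The lifts remain embedded after a small generic perturbation. Then no smoothing has a curl, all the numbers $e$ are equal, and $\Delta=0$.
\end{proof}

\section{The invariant $\kappa$}

\subsection{Statements of the results}

Let $x\subset E$. We call $J\in\JE$ {\it generic} if every real stable rational curve of class $d$ through $x$ is simple, irreducible and nodal, and meets $E$ in $c_1(X)d$ distinct points. These are the points of $x$ and one more, the {\it free point}, which is real. Immersed rational curves through $x$ are regular (see \cite[\S2.3]{W1}), so such a $J$ computes $\chi^d_r$.

\begin{theo}\label{main}
For generic $J\in\JE$, the integer $\kappa^d(x,J)$ is independent of $J$, and depends on $x$ only through the number of its points on each component of $\R E$.
\end{theo}

Let $\chi^{\rm ev}$ and $\chi^{\rm odd}$ be the sums of $(-1)^{m(C)}$ over the curves with $m(C)+\ell(C)$ even and odd respectively. Then
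\begin{equation}\label{split}
\chi^d_r=\chi^{\rm ev}+\chi^{\rm odd},\qquad\kappa^d_r=\chi^{\rm ev}-\chi^{\rm odd}.
\end{equation}

\begin{cor}
Both $\chi^{\rm ev}$ and $\chi^{\rm odd}$ are invariant, and
$\#\mathcal C(x,J)\geq|\chi^{\rm ev}|+|\chi^{\rm odd}|=\max(|\chi^d_r|,|\kappa^d_r|)$. \hfill$\square$
\end{cor}

\subsection{Genericity arguments}

\begin{prop}\label{walls}
Generic structures are dense in $\JE$. Any two are joined by a path $(J_\lambda)$ which is generic except at finitely many parameters. At those, each exceptional real curve has a single defect, from the following list.
\begin{enumerate}
\item A real tacnode or a real triple point, outside $E$.
\item A real ordinary cusp, outside $E$.
\item A simple tangency with $E$ at a real point of $x$.
\item A node at a real point of $x$, with two real branches transversal to $E$.
\item It is a nodal union $C_1\cup C_2$ of two real curves, meeting $E$ in distinct points, with $C_1\cap E\subset x$.
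\end{enumerate}
Near a curve of type 2, there are two real curves on one side of the exceptional parameter and none on the other. At the cusp they are modelled on $t\mapsto(t^2,t^3\pm\epsilon t)$. Near a curve of type 5, there is on each side exactly one real curve $C_z$ for every real $z\in C_1\cap C_2$, obtained by smoothing $z$.
\end{prop}

\begin{proof}
Without $E$, this is the content of \cite[\S\S2.2--2.3]{W1}. We explain the changes.

By adjunction $E$ is a torus, so it contains no rational curve. Given finitely many distinct simple rational curves, variations of $J$ supported in $X\setminus E$ suffice to make their universal moduli space smooth, and to move their jets at finitely many points freely. Indeed, an obstruction would be a solution of the adjoint Cauchy--Riemann equation, with poles at these points, orthogonal to all such variations. It would vanish near an injective point outside $E\cup\R X$, and hence everywhere by unique continuation. So the codimension counts of \cite[\S2.2]{W1} hold over $\JE$. A generic path in $\JE$ then satisfies the transversality conditions from which the two local descriptions are derived in \cite[\S2.3]{W1}.

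It remains to examine the behaviour along $E$ and the non-simple limits. Since $d\cdot E=\#x+1$, a simple irreducible curve has at most one multiple intersection with $E$. This intersection is double and lies at a real point of $x$. It is of type 3 or 4, both of codimension one, or it is a cusp at that point, which has codimension two.

Let now $\sum k_iC_i$ be the image of a stable curve, with the $C_i$ distinct and simple. Put $c_i=C_i\cdot E>0$ and $n_i=\#(x\cap C_i)\leq c_i$. Then $\sum(k_ic_i-n_i)\leq1$. Each component with $n_i=c_i$ contains one point too many and imposes one real condition on $J$, a conjugate pair imposing two. So along a generic path there is at most one such component. By the inequality there is also at most one component with $n_i<c_i$. If both occur, they are real, have multiplicity one and share no point of $x$; generically this is type 5. If there is a single component and $k_1\geq2$, the inequality gives $c_1(X)d=2$, which is excluded.
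\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first treat types 4 and 5, where the orientation of Lemma \ref{orient} enters.

\begin{lemma}\label{node}
Let $C_0$ be of type 4, with a node at $p\in x$. On each side of the exceptional parameter there are two real curves close to $C_0$. Their nodes close to $p$ lie on opposite sides of $\R E$.
\end{lemma}

\begin{proof}
Number the two branches at $p$. Either can be chosen as the one constrained to pass through $p$, and both choices are regular. They deform to real curves $A$ and $B$, whose branches satisfy $p\in A^1$ and $p\in B^2$. For generic $J_\lambda$ neither has a node at $p$, so $A\neq B$.

These curves meet twice near each of the $\delta-1$ other nodes, and once at each of the $c_1(X)d-2$ other points of $x$. They also meet at $A^1\cap B^2$ and $A^2\cap B^1$. The total is $2\delta+c_1(X)d-2=d^2$. By positivity of intersections, these points are transversal and there are no others. Hence $B$, seen as a normal section over $A$, vanishes exactly at $x\setminus\{p\}$, and does so transversally.

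Follow a loop of $\R C_0$ which leaves $p$ along the first branch and returns along the second. On the way, $\R B$ crosses $\R A$ exactly where the orientation of $\R X\setminus\R E$ is reversed. So $\R B$ stays on the same side of $\R A$, say on its left. For a path leaving $\partial Y$, the left is the negative direction of $\partial Y$; for a path arriving there, it is the positive one. Thus along $\R E$ the branch $B^1$ comes before $A^1$, and $A^2$ comes before $B^2$. Since $A^1$ and $B^2$ pass through $p$, it follows that $A^2$ comes before $A^1$, whereas $B^1$ comes before $B^2$. The two nodes are therefore on opposite sides of $\R E$.
\end{proof}

\begin{lemma}\label{turn}
Let $C_1\cup C_2$ be of type 5, and fix a nearby generic parameter. Then $\R C_z$ is the right smoothing for all $z$, or the left smoothing for all $z$.
\end{lemma}

\begin{proof}
Let $z\neq z'$. Remove small discs around them from the normalization of $C_1$. Over what remains, $C_z$ and $C_{z'}$ are graphs of sections $\nu,\nu'$ of the normal bundle of $C_1$, whose degree is $C_1\cdot E-2$. Let $k,k'$ be the winding numbers of $\nu-\nu'$ around the two discs. The graphs meet $C_1\cdot E-2-k-k'$ times.

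Near $z$, take coordinates with $C_1=\{\zeta=0\}$ and $C_2=\{\xi=0\}$. There $C_z$ is an annulus, and $C_{z'}$ contains a disc $\zeta=f(\xi)$ with $f$ small. The function $\zeta-f(\xi)$ has winding numbers $k$ and $1$ on the two boundary circles of the annulus. So the annulus meets the disc $k+1$ times. The corresponding number near $z'$ is $k'+1$. The three counts add up to $C_1\cdot E$, which is the number of points of $x$ on $C_1$. Hence the graphs meet only at these points, transversally, and each annulus is disjoint from the corresponding disc.

Travel along $\R C_1$ from $z$ to $z'$. As in Lemma \ref{node}, $\R C_z$ stays on one side of $\R C_{z'}$, say on its left. At $z'$, the curve $\R C_{z'}$ turns without crossing $\R C_z$, so it turns right. On the way back $\R C_z$ is on the right, so it turns right at $z$ for the same reason.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
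Take a path as in Proposition \ref{walls}. The sum $\kappa^d(x,J_\lambda)$ is constant between exceptional parameters. We check the contribution of the curves close to each exceptional one.

For type 1, the parity of $\ell$ is preserved by Lemma \ref{homot}. For type 2, the two curves differ by one curl and cancel. For type 3, a small embedded arc shrinks and reappears, and $\ell$ does not change. For type 4, Lemma \ref{node} shows that the same two isotopy types of curves in $(\R X,\R E)$ occur on both sides. For type 5, cut $\R C_1$ and $\R C_2$ along $\R E$. The second becomes a system of arcs, since it contains the free point. By Lemma \ref{turn}, the contribution on each side is one of the two sums of Proposition \ref{smooth}, and these are equal.

Finally, two configurations with the same distribution are related by an equivariant isotopy of $(X,E)$. A small equivariant diffeomorphism of $(X,E)$ takes a given generic structure to one which is still tame, and it preserves curls. So $\kappa$ is locally constant in $x$.
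\end{proof}

\section{Further study of $\kappa$ in the projective plane}

In this section $E$ is a smooth real cubic in $\C P^2$. We assume $d\geq3$, since lines and conics have no nodes. The orientation of Lemma \ref{orient} is given by a real rational $2$-form $\Omega$ with a simple pole along $E$.

\subsection{The index $\rho$}

Let $u:S\to\C P^2$ be a real curve, immersed along $\R S$, such that $u$ maps $u^*E$ bijectively onto a reduced divisor of $E$ having a real point. We consider two cases. Either $S$ is rational, or it has genus one and two real circles $B$ and $O$, where $u(O)$ is a contractible loop of $\R P^2\setminus\R E$. Choose a component $S^+$ of $S\setminus\R S$, called a {\it half}, and orient $\R S$ as its boundary.

The image of $S^+$ avoids $\R E$. Let $\mu$ be its intersection number with $\R P^2\setminus\R E$. We normalize signs so that an isolated node has index $\operatorname{sign}\im(db/da)$, computed along $S^+$ in positive real coordinates $(a,b)$. A curl of an arc has index $+1$ if the velocities at the second and first passages, in this order, form a positive basis, and $-1$ otherwise. Thus a small counterclockwise loop has index $+1$. By Whitney's formula \cite{Wh}, the sum of these indices is the rotation number of the arc, up to a constant depending on its homotopy class. Set
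$$\rho=\mu+\sum_{\text{curls of the arcs}}\text{index}+\operatorname{rot}(O),$$
where $\operatorname{rot}(O)$ is the rotation number of a lift of $u(O)$ to the universal cover, and is omitted in genus zero. Changing the half changes the sign of $\rho$. For a nodal rational curve, $\rho$ is the sum of the indices of its isolated nodes and curls, so $\rho\equiv m+\ell\pmod2$.

Let $n(k)$ be the sum of $(-1)^{m(C)}$ over the pairs formed by a curve $C\in\mathcal C(x,J)$ and a half with $\rho=k$. Then
\begin{equation}\label{odd}
\chi^{\rm odd}=n(-1)+n(-3)+n(-5)+\cdots.
\end{equation}

\subsection{Curves of genus one}

Here and in \S\ref{comp} we use the standard complex structure. By Abel's theorem, all curves of degree $d$ through $x$ which do not contain $E$ cut the same divisor $D$ on $E$. We choose $D$ real and outside a proper subvariety of $|\OO_E(d)|$, which has dimension $3d-1$. This ensures the following.
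\begin{itemize}
\item[(a)] $D$ is reduced, and no curve of degree less than $d$ meets $E$ only in points of $D$.
\item[(b)] The rational curves cutting $D$ are nodal.
\item[(c)] The maps from smooth curves of genus one cutting $D$ form a smooth curve. Each is an immersion, except possibly for one ordinary cusp.
\end{itemize}
Indeed, the non-nodal rational curves depend on at most $3d-2$ parameters. The birational maps of genus one form a manifold of dimension $3d$, in which those with worse ramification have codimension at least two (compare \cite{DH}). Generic smoothness gives the rest. By (a) and (b), the standard structure is generic.

Let $\G$ be the set of pairs $(u,S^+)$ of genus one, as in \S3.1, which cut $D$. It is a one-dimensional manifold with finitely many ends, and each end has a stable limit. An end is {\it at infinity} if a component of this limit is mapped onto $E$.

\begin{lemma}\label{G}
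The index $\rho$ is locally constant on $\G$. There is an orientation of $\G$ along which $u(O)$ moves to its right when $\mu$ is even, and to its left when $\mu$ is odd.
\end{lemma}

\begin{proof}
Let $\lambda$ be a local coordinate on $\G$ and put $\eta=\Omega(\partial_\lambda u,du)$. Since $D$ is fixed, $\eta$ is a holomorphic $1$-form on $S$. If $u$ is immersed, then $\eta\neq0$, so $\eta$ has no zero and all of $u(O)$ moves to the same side. Among immersions, each term of $\rho$ is locally constant.

Suppose that $u$ has a cusp at $\lambda=0$; it is necessarily real. Then $\eta$ vanishes there, hence identically. So $\partial_\lambda u$ is tangent to the curve. As the deformation is non-trivial, near the cusp $\partial_\lambda u$ is the image of a vector field with a simple pole. In suitable real coordinates,
\begin{equation}\label{cusp}
u_\lambda(t)=(t^2+2\lambda,\;t^3+3\lambda t)+O(\lambda^2).
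\end{equation}
Evaluation at $t=0$ shows that $\eta$ changes sign with $\lambda$. Say the coordinates are positive and $S^+=\{\im t>0\}$; other choices change all the following signs together. For $\lambda<0$ there is a counterclockwise loop. For $\lambda>0$ there is instead an isolated node of index $+1$, lying on the left of the real branch. So $\rho$ is unchanged, while the parity of $\mu$ and the direction of motion both change.
\end{proof}

Give an end the sign $+1$ if this orientation points away from it, and $-1$ otherwise. The next formula plays the birth of an oval against the smoothing of a crossing, an idea which also appears in \cite{ES}.

\begin{prop}\label{ends}
For every $d$ and $k$, the sum of the signs of the ends at infinity with $\rho=k$ equals $k\,n(k)$.
\end{prop}

\begin{proof}
The limit at any other end cuts $D$. By (a) it is reduced and irreducible, so it is a rational curve $C\in\mathcal C(x,J)$. The nodes of $C$ impose independent conditions on curves of degree $d-3$. They can thus be smoothed independently with $D$ fixed. Smoothing one node yields an element of $\G$ in exactly two cases: an isolated node becomes an oval, or a curl is split off as an oval. Both operations preserve $\rho$. For the second, this is because the total rotation is preserved. For the first, it is seen on the model $\epsilon(\cos t,\sin t)$, where $db/da\to i$ as $\im t\to+\infty$.

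Let $\iota$ be the index of the node, and move away from the end. In the first case the oval has rotation number $\iota$ and expands, so it moves to its right exactly when $\iota=1$. Moreover $\mu\equiv m(C)-1$. In the second case the oval turns left at the node exactly when $\iota=1$, and it moves towards the inside of this turn. Moreover $\mu\equiv m(C)$. In both cases the sign of the end is $-\iota(-1)^{m(C)}$. So the ends with $\rho=k$ which are not at infinity contribute $-k\,n(k)$. The signs of all ends with $\rho=k$ add up to zero.
\end{proof}

\subsection{Computation of $\kappa$}\label{comp}

\begin{theo}\label{plane}
1) If $\R E$ is connected, then $\chi^{\rm odd}=0$ for $d\leq6$, and $\chi^{\rm odd}=-2^s(s+4)$ for $d=7$.

2) If $\R E$ has two components, $d=4$ and the real points of $x$ lie on the oval, then $\chi^{\rm odd}=-(s+1)$ for $r\geq3$, and $\chi^{\rm odd}=-7$ for $r=1$.
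\end{theo}

By (\ref{split}), $\kappa^d_r=\chi^d_r-2\chi^{\rm odd}$, which gives the values stated in the introduction. We assume from now on that we are in one of these two cases, and we determine the ends at infinity.

\begin{lemma}\label{limits}
In case 1) with $d\leq6$ there is no end at infinity. Otherwise, the limit at such an end is a union $E'\cup T$ with one node. Here $T$ is a real line, and $\pi:E'\to E$ is an unramified cover with $\pi^{-1}(\R E)=\R E'$, of degree two in case 1) and one in case 2). The node lies over a point $p\notin D$ of the pseudo-line, and one of the following holds.
\begin{itemize}
\item[(i)] $T$ is the tangent at a real flex $p$, and $\R T$ belongs to the limit of $O$.
\item[(ii)] $T$ joins two conjugate points of $D$, and $\R T$ belongs to the limit of $O$.
\item[(iii)] We are in case 2) with $r=1$, the line $T$ joins the two real points of $D$, and $O$ tends to the oval.
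\end{itemize}
\end{lemma}

\begin{proof}
A component $E'$ mapped onto $E$ is smooth of genus one and unramified over $E$. The remaining components form rational trees. Hence $E'$ has two real circles, and $3\deg\pi\leq d$. In case 1) this forces $\deg\pi=2$, each circle being mapped bijectively onto $\R E$. As $u(O)$ is contractible, its limit must contain the real part of another non-constant component. So $d=7$ and that component is a line. In case 2), $E'=E$ and the rest has degree one. In both cases stability excludes contracted components.

A point of $T\cap E$ other than the image $p$ of the node is a limit of intersection points with $E$, so it is a transversal intersection at a point of $D$. By (a), $p\notin D$. If the limit of $O$ covers the pseudo-line, it contains $\R T$, which then carries no point of $D$. This gives (i) or (ii). Otherwise we are in case 2) and the limit of $B$ contains the pseudo-line. By parity the free point lies on the oval, so all $r+1$ real points of $D$ do. They must therefore lie on $T$, which gives (iii).
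\end{proof}

Let $w$ be the intersection multiplicity of $T$ and $E$ at $p$. It is $3$ for (i) and $1$ otherwise. We record in the limit the positions of the preimages of $D$. Those on $E'$ form a real lift $\widetilde D$ of $D\setminus T$, whose real points lie on the limit of $B$. Let $\tilde p\in E'$ be the node.

\begin{lemma}\label{glue}
Conversely, take $E'\cup T$ as in Lemma \ref{limits}, with any such lift $\widetilde D$. The nearby maps of genus one cutting $D$ form one real analytic family $u_\tau$, whose domain near the node is $\xi\zeta=\tau$, with $E'=\{\zeta=0\}$. The equation of $E$ pulls back to $\zeta^w$ times a unit near the node, and to $\tau^w(g+O(\tau))$ along the rest of $E'$. Here $g$ is a meromorphic section of $\pi^*\OO(3)$ with divisor $\widetilde D-w\tilde p$.
\end{lemma}

\begin{proof}
We first show that $g$ exists. The bundle $M=\pi^*\OO(3)(w\tilde p-\widetilde D)$ has degree zero, and its norm $\OO_E(d-1)(T\cdot E-D)$ is trivial. This settles case 2). In case 1), the only non-trivial bundle with trivial norm is $\OO(q-q')$, where $\{q,q'\}$ is a real fibre of $\pi$. Its real divisors have odd degree on each real circle. On the circle containing $\tilde p$, those of $M$ have degree congruent to $1+w$, which is even. So $M$ is trivial.

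We use stable logarithmic maps to $(\C P^2,E)$, with $3d$ marked points of contact order one \cite{Ch,GS}. They form a proper stack $\mathcal M$, representable over the stack of stable maps, and their deformations are governed by the complex $T_S^{\log}\to u^*T_{\C P^2}(-\log E)$. The section $g$ defines a point of $\mathcal M$ over our limit. Since there is a single node, this point is unique, and its basic monoid is $\mathbb N$, generated by the smoothing parameter $\tau$ of the node.

The arrow of the complex is injective on every fibre, because $\pi$ is unramified, $T$ is embedded and no contact order is zero. As $K_{\C P^2}+E=0$, its cokernel is the dualizing sheaf of $E'\cup T$ twisted by the marked points. This sheaf has $h^1=0$ and $h^0=3d$. So $\mathcal M$ is logarithmically smooth at our point. That is, it is a manifold of dimension $3d$ on which $\tau$ is a coordinate.

Near our point, the divisor $\{\tau=0\}$ consists of maps of the same shape $E'\cup T$, and these are determined by the images of their marked points. It therefore injects in $|\OO_E(d)|$. Both have dimension $3d-1$, so this is a local isomorphism. Consequently the fibre of $\mathcal M$ over $D$ is a smooth real curve with coordinate $\tau$. By properness it contains all nearby maps. The two local expressions are those of a logarithmic map with contact order $w$ at the node.
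\end{proof}

\begin{lemma}\label{values}
Suppose that $u_\tau$, for $\tau$ small of a given sign, belongs to $\G$. Choose the half for which $O$ runs against the orientation of $\R E$. Then this end has sign $+1$. It has $\rho=-1$, except in (i) when $O$ passes through the two horns between $\R T$ and $\R E$ at $p$, where $\rho=-3$.
\end{lemma}

\begin{proof}
Take real coordinates $(a,b)$ at $p$, with $E=\{b=0\}$, which are positive where $b>0$ and such that $a$ is a coordinate on $T$. After real changes of $\xi$, $\zeta$ and $\tau$, we have near the node
$$b=c\,\zeta^w,\qquad a=a_0(\tau)+\xi\,(1+O(\xi))+\zeta\,(1+O(\zeta)),$$
where $c$ is real and non-zero, and the last two terms are series in $(\xi,\tau)$ and in $(\zeta,\tau)$.

Since $w$ is odd, $b$ is injective on the real locus of this chart. It follows that $u_\tau(O)$ and the arcs of $u_\tau(B)$ are embedded. The curve $u_\tau(O)$ bounds a disc lying on its side away from $\R E$, which is its right. So $\operatorname{rot}(O)=-1$ and $\rho=\mu-1$. As $|\tau|$ grows, the term $\tau^wg$ moves $O$ away from $\R E$, hence to its right.

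It remains to compute $\mu$. The limit map is an immersion on each component and sends no non-real point to $\R P^2$. So isolated nodes can only come from the chart above. For $w=1$ there are none, since $b$ real implies $\zeta$ real. Let $w=3$. Our half is $\{\im\xi<0\}$. On it, $b$ is real along two rays $\zeta=\varrho e^{i\theta}$ with $3\theta\in\pi\Z$. There
$$\im a=\sin\theta\,\Big(\varrho\,(1+O(\varrho))-\frac\tau\varrho\,\big(1+O(\tau/\varrho)\big)\Big).$$
For $\tau<0$ this never vanishes. For $\tau>0$ it vanishes exactly once on each ray, at a point where $\xi\sim\bar\zeta$ and $\im\zeta>0$. The index there is the sign of $\im\frac{db}{b\,da}$. Since $\frac{db}{b\,da}\sim\frac{3}{\zeta-\xi}$, it equals $-1$. So $\mu=-2$ if $w=3$ and $\tau>0$, and $\mu=0$ otherwise. In all cases $\mu$ is even, and the sign of the end is $+1$.

Finally, along $E'$ we have $b=c\tau^3/\xi^3$, whereas $b\sim ca^3$ along $T$. Thus $\tau>0$ means that $O$ lies on the side of $\R E$ which faces $\R T$.
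\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
The halves not chosen in Lemma \ref{values} have $\rho>0$ and play no part in (\ref{odd}).

1) For $d\leq6$, Proposition \ref{ends} gives $n(k)=0$ for all $k\neq0$. Let $d=7$, and write $E=\C/\langle1,\frac12+i\sigma\rangle$. The only real unramified double cover with real points is $E'=\C/\langle1,2i\sigma\rangle$. Its deck transformation exchanges the two real circles, so we may fix the one which is the limit of $B$. The real points of $D$ and the node then have unique lifts, and each conjugate pair not on $T$ has two. A real cubic has three real flexes. So there are $3\cdot2^s$ limits of type (i) and $s2^{s-1}$ of type (ii).

As $\R P^2\setminus\R E$ is a disc, both signs of $\tau$ give ends of $\G$. Proposition \ref{ends} and Lemma \ref{values} yield
$$-3\,n(-3)=3\cdot2^s,\qquad -n(-1)=3\cdot2^s+s2^s,$$
and $n(k)=0$ for the other $k<0$. We conclude by (\ref{odd}).

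2) In (i) and (ii), the line $\R T$ and the pseudo-line cut $\R P^2$ into two discs. According to the sign of $\tau$, the curve $u_\tau(O)$ follows the boundary of one or the other. It is contractible in $\R P^2\setminus\R E$ only for the disc which does not contain the oval. In (i) this is the disc containing the horns. Indeed, with $T$ at infinity and $E=\{y^2=P(v)\}$, the horns belong to the unbounded component of $\{y^2<P(v)\}$. In (iii), $u_\tau(O)$ is contractible for exactly one sign of $\tau$, the one which puts it inside the oval.

There are thus three ends with $\rho=-3$. There are $s$ ends with $\rho=-1$, and one more when $r=1$, in which case $s=5$. We conclude as before.
\end{proof}

\begin{rem}
For $d=7$, $r=0$ and $\R E$ connected, $\R C$ is a single arc in a disc, so all its double points are curls. Then $m+\ell\equiv\delta=15$ for every curve. Theorem \ref{plane} gives $\chi^7_0=-14\cdot2^{10}=-14336$, which agrees with the value obtained by symplectic field theory in \cite{W2}.
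\end{rem}

\subsection{Curves of maximal mass}

The last result carries the rigidity of simple Harnack curves over from three lines to a smooth cubic. For the pseudo-holomorphic theory relative to three lines, see \cite{Br1}.

\begin{theo}\label{harnack}
Let $\R E$ have two components and $d\geq3$. Let $x$ consist of $3d-1$ real points, lying on the oval if $d$ is even and on the pseudo-line if $d$ is odd. For every generic $J\in\JE$, the set $\mathcal C(x,J)$ contains a curve of mass $\delta$. If $d\equiv0$ or $3\pmod4$, it has at least $|\chi^d_{3d-1}|+2$ elements.
\end{theo}

\begin{proof}
Call a curve {\it extremal} if, for one of its halves, all its nodes are isolated of index $-1$, and none lies in a component of $\R P^2\setminus(\R C\cup\R E)$ adjacent to the right side of $\R C$.

We claim that the number of extremal curves is constant along the paths of Proposition \ref{walls}. A curve close to one of type 4 has a non-isolated node. A curve close to one of type 5 has a non-isolated or non-real node, because $C_1\cdot C_2\geq2$. The same holds for type 1, unless the curve has two isolated nodes coming from a tacnode, and these have opposite indices. Close to type 2, the node near the cusp is non-isolated, or has index $+1$, or has index $-1$ and lies immediately on the right of $\R C$; see (\ref{cusp}). So none of these curves is extremal. Crossing type 3 changes neither the indices nor the isotopy type of the curve in $(\R P^2,\R E)$. This proves the claim.

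As at the end of the proof of Theorem \ref{main}, this number is also unchanged when $x$ and $E$ are deformed. Cubics with two real components form a connected family. So it suffices to exhibit one extremal curve.

Let $C$ be the image of $t\mapsto(P_0(t):P_1(t):P_2(t))$, where the $P_i$ have degree $d$ and simple real roots lying in three disjoint intervals. This is a simple Harnack curve \cite{KO}. By \cite{MR}, its singular points are isolated nodes, and $\Log=(\log|z_1/z_0|,\log|z_2/z_0|)$ identifies each half with the interior of the amoeba and the real arcs with its boundary. Orient the four quadrants by $\Log$, and take the half on which $\Log$ preserves the orientation. In logarithmic coordinates $(a,b)$, its Jacobian has the sign of $-\im(db/da)$. So all nodes have index $-1$.

The region on the right of an arc is mapped by $\Log$ onto a component of the complement of the amoeba, and so it contains no point of $C$. The real curve meets the $i$-th coordinate line in only one of the two segments between vertices; call it $I_i$. Each of these regions is bounded by its arc and by a part of $I=I_0\cup I_1\cup I_2$. Together they show that $I$ is homologous to $\R C$ modulo two.

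Perturb $z_0z_1z_2=0$ into a smooth cubic $E$ so that the three corners of $I$ are rounded off. Then $\R E$ has two components. The one close to $I$ is an oval exactly when $d$ is even, and it meets $C$ in $3d$ real points. The regions on the right of $\R C$ persist, so $C$ is extremal. Being regular, it deforms to an extremal curve for nearby generic data.

Finally, if $d\equiv0$ or $3\pmod4$, then $\delta$ is odd. Since $\chi^d_{3d-1}>0$ \cite{IKS1} and at least one curve is counted negatively, $\#\mathcal C(x,J)\geq\chi^d_{3d-1}+2$.
\end{proof}

\end{document}
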